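\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Oc{\mathcal{O}}
\def\Fc{\mathcal{F}}
\def\hen{\mathfrak{h}}
\def\aen{\mathfrak{a}}
\def\Sen{\mathfrak{S}}
\def\slh{\widehat{\mathfrak{sl}}}
\def\glh{\widehat{\mathfrak{gl}}}
\def\glt{\widetilde{\mathfrak{gl}}}
\def\bs{\mathbf{s}}
\def\ii{\mathbf{i}}
\def\eu{\mathrm{eu}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}
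\DeclareMathOperator{\hgt}{ht}

\title[Graded traces and Etingof's conjecture]
{Graded traces and supports for rational double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shan and Vasserot, conjectured by
Etingof, which counts the simple modules with a given support in the category
$\Oc$ of a cyclotomic rational double affine Hecke algebra. It rests on an
elementary criterion, valid for every complex reflection group and every
parameter, which describes the span of the finite dimensional modules in
terms of the character table.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and notation}

\subsection{Introduction}
The subject of this paper is the number of simple modules with a prescribed
support in the category $\Oc$ of the rational double affine Hecke algebra
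(DAHA) of $\Gamma_n=\Sen_n\ltimes(\ZZ/\ell)^n$. Etingof \cite{E} predicted
that these numbers can be read from the basic representation of $\glt_\ell$.
Shan and Vasserot \cite{SV} proved this for the parameters attached to an
integer $m>2$ and an integral $\ell$-charge. They showed that the filtration
by the support has the same graded dimensions as a bigrading of the level
$\ell$ Fock space, defined by $\slh_m$ and a Heisenberg algebra.

Several methods have been applied to this question. The first is that of
\cite{SV}. It starts from the categorical $\slh_m$-action of \cite{S}, lifts
the Heisenberg operators to functors, and studies the heads of induced
modules. It uses the KZ functor, Rouquier's equivalence with Schur algebras
\cite{R}, the quantum Frobenius homomorphism, crystals and canonical bases.
This method is surveyed in \cite{L1} and developed in \cite{L2}, where $m=2$
is allowed; see also \cite{BL2}. A second method analyses the monodromy of the
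restriction functors, see \cite{W} for $\ell=1$ and \cite{LS} for Coxeter
groups. A third one counts the finite dimensional modules over quantized
quiver varieties by wall-crossing \cite{BL1}.

Our proof uses none of these tools. The main difficulty is to show that a
vector of the Fock space killed by all annihilation operators is a combination
of finite dimensional modules. We deduce this from a statement on an arbitrary
reflection group $W$. The graded $W$-character of a finite dimensional module
has no poles. This necessary condition has been in use since \cite{BEG}.
Theorem \ref{thm:fd} says that it is also sufficient for \emph{virtual}
modules, even in a weakened form. The proof compares leading coefficients in
one differential equation. For $W=\Gamma_n$, the Murnaghan--Nakayama rule turns
the condition into the vanishing of the annihilation operators of $\glh_m$.
The other supports follow by orthogonality. We obtain the filtration itself
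(Theorem \ref{thm:main}) and then Etingof's formula (Theorem
\ref{thm:etingof}), for every $m\geqslant 2$ and every integral charge. The
functorial constructions of \cite{SV} are not needed, and we do not recover
them.

We have not found Theorem \ref{thm:fd} in the literature. Its proof borrows
two ideas. The induction on the degree and on the dimension of an eigenspace,
with Lemma \ref{lem:fix}, comes from the work of Konstein, Vasiliev and Tyutin
on traces and supertraces \cite{KV}, \cite{KT}. Graded traces, as solutions of
differential equations and as rational functions, are studied in \cite{KMP}
and \cite{ES}. Lemma \ref{lem:koszul} is known, see \cite{Du}, \cite{CE},
\cite{EGL}; we include a proof. The last step, from the Fock space to
Etingof's formula, is an application of level-rank duality, as in \cite{SV}.

\subsection{Organisation}
Section 2 collects what we need on the category $\Oc$ and on supports.

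Section 3 proves the criterion for finite dimensionality. It depends only on
Section \ref{sec:O}.

Section 4 introduces the cyclotomic algebra and the Fock space, and relates
the characters of $\Gamma_n$ to the operators which remove ribbons.

Section 5 computes the filtration by the support and deduces Etingof's
conjecture.

\subsection{Notation}
We write $[\mathcal A]$ for the complexified Grothendieck group of an Abelian
category $\mathcal A$, and $[M]$ for the class of an object. The $d$-th
symmetric power of a vector space $E$ is $S^dE$. We put $\ii=\sqrt{-1}$. Class
functions on a finite group carry their usual Hermitian product.

\section{Reminder on the category $\Oc$}

\subsection{The algebra $H(W)$ and its Euler element}\label{sec:O}
The facts in this section can be found in \cite{GGOR} and \cite[sec.~2]{BE}.
Let $W\subset GL(\hen)$ be a complex reflection group, possibly with
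$\hen^W\neq0$, and let $c$ be a conjugation invariant function on its set $S$
of pseudo-reflections. For $s\in S$ choose $\alpha_s\in\hen^*$ and
$\check\alpha_s\in\hen$ in the images of $s-1$, with
$\langle\alpha_s,\check\alpha_s\rangle=2$. The algebra $H=H(W,\hen)$ is
obtained from $W\ltimes T(\hen\oplus\hen^*)$ by imposing
$$[x,x']=[y,y']=0,\qquad
[y,x]=\langle x,y\rangle-\sum_{s\in S}c_s\langle\alpha_s,y\rangle
\langle x,\check\alpha_s\rangle s$$
for $x,x'\in\hen^*$ and $y,y'\in\hen$. As a vector space
$H=S\hen^*\otimes S\hen\otimes\CC W$. For $p\in S^{d+1}\hen$ and
$p'\in S^{d+1}\hen^*$ the Leibniz rule gives
\begin{equation}\label{leibniz}
[p,x]\in\partial_xp+\sum_{s(x)\neq x}(S^d\hen)\,s,\qquad
[y,p']\in (S^d\hen^*)\,\CC W.
\end{equation}
We grade $H=\bigoplus_kH_k$ by placing $\hen^*$, $W$, $\hen$ in degrees $1$,
$0$, $-1$. Let $(x_i)$, $(y_i)$ be dual bases of $\hen^*$, $\hen$, and write
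$s(\alpha_s)=\lambda_s\alpha_s$. The \emph{Euler element} is
\begin{equation}\label{euler}
\eu=\sum_ix_iy_i+\kappa,\qquad
\kappa=\text{constant}-\sum_{s\in S}\frac{2c_s}{1-\lambda_s}\,s,
\end{equation}
where the constant is at our disposal. We have $[\eu,u]=ku$ for $u\in H_k$.
The element $\kappa$ is central in $\CC W$. Let $c_\chi$ be its eigenvalue on
an irreducible representation $\chi$.

An $H$-module lies in $\Oc(W)=\Oc(W,\hen)$ if it is finitely generated over
$\CC[\hen]=S\hen^*$ and $\hen$ acts on it locally nilpotently. Such a module
$M$ has finite length. It is the sum of the generalized eigenspaces $M_a$ of
$\eu$. These are finite dimensional, and vanish for $\mathrm{Re}(a)\ll0$. The
classes of the standard modules $\Delta_\chi=\CC[\hen]\otimes\chi$ form a
basis of $[\Oc(W)]$. \emph{We always identify $[\Oc(W)]$ with the space of
class functions on $W$, by sending $[\Delta_\chi]$ to the character $\chi$.}
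We have
\begin{equation}\label{char}
\sum_a\tr\bigl(w,(\Delta_\chi)_a\bigr)\,t^a=
\frac{\chi(w)\,t^{c_\chi}}{\det(1-tw)},\qquad w\in W.
\end{equation}
Here and below $1-tw$ is regarded as an operator on $\hen^*$.

\subsection{Supports, induction and restriction}
Let $\Supp(M)\subset\hen$ be the support of the $\CC[\hen]$-module $M$. Let
$W_b$ be the stabilizer of a point $b\in\hen$. Tensoring with
$\CC[\hen^{W_b}]$ identifies $\Oc(W_b,\hen/\hen^{W_b})$ with $\Oc(W_b,\hen)$.
Bezrukavnikov and Etingof \cite[sec.~3.5, 3.6]{BE} construct exact functors
$$\Res_b:\Oc(W,\hen)\to\Oc(W_b,\hen),\qquad
\Ind_b:\Oc(W_b,\hen)\to\Oc(W,\hen),$$
which act on the Grothendieck groups as the restriction and the induction of
class functions. By construction $\Res_b(M)\neq0$ if and only if
$b\in\Supp(M)$.

\begin{lemma}\label{lem:supp}
(a) The support of $M\in\Oc(W)$ is the union of the subspaces $\hen^w$ such
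that $[M](w)\neq0$.

(b) We have $\Supp(\Res_bM)\subset\Supp(M)$ and
$\Supp(\Ind_bN)\subset W\cdot\Supp(N)$.
\end{lemma}

\begin{proof}
A module of finite length is zero exactly when its class is zero. So
$b\in\Supp(M)$ if and only if $[M]$ is not identically zero on $W_b$. This is
$(a)$. Part $(b)$ follows, since an induced class function vanishes outside
the conjugates of the elements where the original one is nonzero.
\end{proof}

\subsection{The Koszul complex in type $A$}
Let $P_N$ be the class function on $\Sen_N$ equal to $N$ on the $N$-cycles and
to $0$ elsewhere.

\begin{lemma}\label{lem:koszul}
Let $N=mr$ and $c=1/m$. Then $P_N$ is a linear combination of classes of
modules in $\Oc(\Sen_N,\CC^N)$ supported on the set of points whose
coordinates form $r$ packets of $m$ equal numbers.
\end{lemma}

\begin{proof}
Expand $G=\prod_i(X-x_i)^{1/m}=X^r+\cdots$ in powers of $X^{-1}$, and let
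$Q(X)$ be its polynomial part. The coefficient of $X^{-1}$ in $G_i=G/(X-x_i)$
is $g_i=Q(x_i)$. Since $\sum_iG_i=mG'$ we have $\sum_ig_i=0$. The action of
$y\in\hen$ on a standard module is
\begin{equation}\label{dunkl}
y(f\otimes\eta)=\partial_yf\otimes\eta-
\frac1m\sum_s\langle\alpha_s,y\rangle\frac{f-s(f)}{\alpha_s}\otimes s(\eta).
\end{equation}
In the polynomial representation this gives, for $k\neq i$,
$$y_kG_i=-\frac{G_i}{m(X-x_k)}-\frac{G_i-G_k}{m(x_k-x_i)}=0.$$
So $y_kg_i=0$ for $k\neq i$, hence also for $k=i$ because $\sum_ig_i=0$.
Thus the $g_i$ define an equivariant map $g$ from $U=\CC^N/\CC(1,\dots,1)$ to
$\CC[\hen]$ whose image is killed by $\hen$.

Consider the Koszul complex $\CC[\hen]\otimes\bigwedge^\bullet U$ of $g$. Its
terms are standard modules. Its differential commutes with $\CC[\hen]$ and
$\Sen_N$, and sends $1\otimes\xi$ to $\sum_ag(u_a)\otimes\iota_a\xi$. Here
$(u_a)$ is any basis of $U$, and the $\iota_a$ are the contractions with the
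dual basis. Given a transposition $s$, take a basis with $s(u_1)=-u_1$ and
$s(u_a)=u_a$ for $a>1$. Then only $a=1$ contributes to the $s$-term of
\eqref{dunkl}, and $s$ fixes $\iota_1\xi$. Hence
$$y\sum_ag(u_a)\otimes\iota_a\xi=\sum_a(y\,g(u_a))\otimes\iota_a\xi=0.$$
So we have a complex in $\Oc(\Sen_N,\CC^N)$. Its class is
$w\mapsto\det_U(1-w)$, which is $P_N$. Its homology is supported on the common
zeros of the $g_i$.

At such a point the series $mG\,(Q/G)'=mQ'-\sum_iQ/(X-x_i)$ is a polynomial in
$X$. It is also $O(X^{-2})$, because $Q/G=1+O(X^{-r-1})$. So it vanishes.
Therefore $Q=G$, that is, $\prod_i(X-x_i)=Q^m$.
\end{proof}

\section{Graded traces and finite dimensional modules}

In this section $W$ and $c$ are arbitrary.

\subsection{The criterion}
For $v=\sum_\chi v_\chi\,\chi$ in $[\Oc(W)]$, $w\in W$ and $z\in\CC$ we put
$$v(w;z)=\sum_\chi v_\chi\,\chi(w)\,e^{zc_\chi}.$$

\begin{thm}\label{thm:fd}
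For $v\in[\Oc(W)]$ the two conditions below are equivalent.

(a) The class $v$ is a linear combination of classes of finite dimensional
modules.

(b) We have $v(w;z)=0$ for all $w\in W$ and $z\in\CC$ such that
$\det(1-e^zw)=0$.
\end{thm}

The proof is given in Section \ref{sec:prooffd}. We begin with some linear
algebra.

\begin{lemma}\label{lem:fix}
Let $w\in W$ and $t_0\in\CC^\times$. If $s\in S$ moves a vector
$x\in\ker(1-t_0w)$, then $\ker(1-t_0sw)\subsetneq\ker(1-t_0w)$.
\end{lemma}

\begin{proof}
Fix a $W$-invariant Hermitian product on $\hen^*$. Since $x\neq0$ we have
$|t_0|=1$, so $g=t_0w$ is unitary. Assume that $sg(u)=u$. The vector
$g(u)-u=s^{-1}(u)-u$ is a multiple of $\alpha_s$. It is orthogonal to $x$,
because $g(x)=x$. But $\alpha_s$ is not orthogonal to $x$, because
$s(x)\neq x$. Hence $g(u)=u=s(u)$, and in particular $u\neq x$.
\end{proof}

\subsection{The graded trace and its poles}\label{sec:trace}
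Fix $v\in[\Oc(W)]$ such that $c_\chi$ is a negative integer whenever
$v_\chi\neq0$. The algebra $H_0$ acts on each space $M_a$. For $u\in H_0$ set
$$T(u)=\sum_{a\in\ZZ}\tau_a(u)\,t^a\in\CC((t)),\qquad
\tau_a(u)=\sum_\chi v_\chi\tr\bigl(u,(\Delta_\chi)_a\bigr).$$
On $M_a$ the operator $\eu-a$ is nilpotent and commutes with $H_0$. Therefore
\begin{equation}\label{ode}
T(\eu\,u)=t\partial_t\,T(u).
\end{equation}
The cyclicity of the trace gives $T(uu')=t\,T(u'u)$ for $u\in H_1$ and
$u'\in H_{-1}$. Given $w\in W$, choose the dual bases $(x_i)$, $(y_i)$ so that
$w(x_i)=\eps_ix_i$. For $g\in H_{-1}$ and $g'\in H_1$ we get
$T(x_igw)=t\eps_i\,T(gx_iw)$ and $T(g'y_iw)=t\eps_i\,T(y_ig'w)$. In other words
\begin{align}
T(x_igw)&=\frac{t\eps_i}{1-t\eps_i}\,T([g,x_i]w),\label{recx}\\
T(g'y_iw)&=\frac{t\eps_i}{1-t\eps_i}\,T([y_i,g']w).\label{recy}
\end{align}
Put $B_d=(S^d\hen^*)(S^d\hen)$ and $A_d=(B_0+\dots+B_d)\,\CC W$. The spaces
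$A_d$ are finite dimensional and exhaust $H_0$. If $g'y_i$ is a monomial
$x^\mu y^\nu$ in $B_d$, then $[y_i,g']w\in A_{d-1}$ by \eqref{leibniz}.

\begin{lemma}\label{lem:rat}
For each $u\in H_0$ the series $T(u)$ is a rational function vanishing at
$t=\infty$.
\end{lemma}

\begin{proof}
For $u\in A_0$ use \eqref{char} and $c_\chi<0$. Formula \eqref{recy} passes
from $A_{d-1}$ to $A_d$.
\end{proof}

\begin{prop}\label{prop:pole}
If $v$ satisfies condition (b) of Theorem \ref{thm:fd}, then no function
$T(u)$ has a pole in $\CC^\times$.
\end{prop}

\begin{proof}
Suppose that a pole occurs at $t_0\in\CC^\times$. We make three successive
choices. Let $d$ be minimal such that some function in $T(A_d)$ has a pole at
$t_0$. Let $k\geqslant1$ be the largest order of such a pole. Then
$$\sigma(u)=\lim_{t\to t_0}(1-t/t_0)^k\,T(u)$$
is a nonzero linear form on $A_d$ which kills $A_{d-1}$. Finally, among the
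elements $w\in W$ with $\sigma(B_dw)\neq0$, take one for which
$r=\dim\ker(1-t_0w)$ is minimal.

We use eigenbases of $w$ as above. The set $I=\{i\,;\,t_0\eps_i=1\}$ has $r$
elements. Fix a monomial $f=x^\mu y^\nu\in B_d$ with $\sigma(fw)\neq0$. We have
$$\sum_ix_ify_i=x^\mu(\eu-\kappa)y^\nu\in\eu\,f+A_d.$$
So \eqref{ode} and \eqref{recx} give
\begin{equation}\label{key}
t\partial_t\,T(fw)\equiv
\sum_i\frac{t\eps_i}{1-t\eps_i}\,T([fy_i,x_i]w)\mod T(A_d).
\end{equation}
Moreover, by \eqref{leibniz},
$$[fy_i,x_i]w\in(\nu_i+1)fw+\sum_{s(x_i)\neq x_i}B_d\,sw\subset A_d.$$
For $i\in I$ the form $\sigma$ kills each space $B_d\,sw$ in this sum, by Lemma
\ref{lem:fix} and the minimality of $r$. Multiply \eqref{key} by
$(1-t/t_0)^{k+1}$ and let $t$ tend to $t_0$. On the right only the terms with
$i\in I$ survive. After division by $\sigma(fw)$ we find
\begin{equation}\label{order}
k=r+\sum_{i\in I}\nu_i.
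\end{equation}

First, assume that $d=0$. Then $T(w)$ has a pole of order $k=r$ at $t_0$. By
\eqref{char} we have $T(w)=v(w;z)/\det(1-tw)$ for $t=e^z$, and the denominator
vanishes to order $r\geqslant1$ at $t_0$. So the numerator does not vanish
there. This contradicts $(b)$.

Next, assume that $d>0$. Choose $i$ with $\nu_i>0$ and write $f=g'y_i$. By the
minimality of $d$, the function $T([y_i,g']w)$ in \eqref{recy} is regular at
$t_0$. Hence $i\in I$ and $k=1$. But then the right hand side of \eqref{order}
is at least $2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fd}}\label{sec:prooffd}
If $v=[M]$ with $M$ finite dimensional, then \eqref{char} gives
$v(w;z)=\det(1-e^zw)\sum_a\tr(w,M_a)e^{za}$, the sum being finite. So $(a)$
implies $(b)$.

Assume $(b)$. Split $v$ according to the class of $c_\chi$ in $\CC/\ZZ$. The
substitution $z\mapsto z+2\pi\ii$ preserves the equation $\det(1-e^zw)=0$, and
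multiplies the corresponding parts of $v(w;z)$ by distinct scalars. So each
part of $v$ satisfies $(b)$. After changing the constant in \eqref{euler}, we
may thus assume that $v$ is as in Section \ref{sec:trace}. By Lemma
\ref{lem:rat} and Proposition \ref{prop:pole}, each $T(u)$ lies in
$t^{-1}\CC[t^{-1}]$. Write $v=\sum_Ln_L[L]$, where $L$ runs over the simple
modules on which $\eu$ has integral eigenvalues. Since $M\mapsto M_a$ is
exact, we obtain
\begin{equation}\label{vanish}
\sum_Ln_L\tr(u,L_a)=\tau_a(u)=0,\qquad u\in H_0,\quad a\geqslant0.
\end{equation}

For a fixed $a$, the nonzero $L_a$ are simple and pairwise non isomorphic
$H_0$-modules. Indeed, any $H_0$-submodule $E\subset M_a$ satisfies
$(HE)_a=E$. Taking $M=L$ shows that $L_a$ is simple. Taking $M=L\oplus L'$ with
$L\not\simeq L'$ shows that $E$ cannot be the graph of an isomorphism
$L_a\to L'_a$ of nonzero modules.

The characters of distinct finite dimensional simple modules over a
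$\CC$-algebra are linearly independent. So if $n_L\neq0$, then \eqref{vanish}
forces $L_a=0$ for all $a\geqslant0$, and $L$ is finite dimensional. \qed

\section{The cyclotomic algebra and the Fock space}

From now on we fix integers $\ell\geqslant1$, $m\geqslant2$ and an
\emph{$\ell$-charge} $\bs=(s_1,\dots,s_\ell)\in\ZZ^\ell$.

\subsection{The algebra $H(\Gamma_n)$}
Let $\Gamma\subset\CC^\times$ be the subgroup of order $\ell$. The group
$\Gamma_n=\Sen_n\ltimes\Gamma^n$ acts on $\hen=\CC^n$ by monomial matrices. Its
pseudo-reflections are the diagonal matrices $\gamma_i$, with
$\gamma\in\Gamma\setminus\{1\}$ in position $i$, and the elements
$s_{ij}^\gamma=(i\,j)\gamma_i\gamma_j^{-1}$ with $i<j$ and $\gamma\in\Gamma$.
The parameters considered in \cite{SV} are
\begin{equation}\label{param}
\begin{gathered}
c(s_{ij}^\gamma)=-h,\qquad
2c(\gamma_i)=-\sum_{p=0}^{\ell-1}\gamma^{-p}h_p,\\
h=-1/m,\qquad h_p=(s_{p+1}-s_p)/m\ \text{ for }p\neq0,\qquad
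\textstyle\sum_ph_p=1.
\end{gathered}
\end{equation}

Let $\lambda=(\lambda(1),\dots,\lambda(\ell))$ be an $\ell$-partition of $n$.
Extend the Specht module of $\lambda(p)$ to $\Gamma_{|\lambda(p)|}$ by letting
each $\gamma_i$ act by $\gamma^{p-1}$. Induce the outer tensor product of these
modules to $\Gamma_n$, and twist by the sign of $\Sen_n$. The characters
$\chi^\lambda$ obtained in this way are the irreducible characters of
$\Gamma_n$. For a node $A$ in row $a$ and column $b$ of $\lambda(p)$, put
$p(A)=p$ and define its \emph{content} by $\ct(A)=s_p+b-a$.

The sum of the $s_{ij}^\gamma$ acts on $\chi^\lambda$ by $-\ell\sum_A(b-a)$,
see e.g., \cite[sec.~6.1]{R}; the minus sign comes from the twist. Next, the
numbers $\kappa_p=-\sum_{\gamma\neq1}2c(\gamma_i)\gamma^p/(1-\gamma^{-1})$
satisfy $\kappa_p-\kappa_{p-1}=\ell h_p-1$. So $\kappa_{p-1}$ equals
$\ell s_p/m-(p-1)$ up to a constant. We normalize $\eu$ accordingly, and the
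eigenvalue of $\kappa$ on $\chi^\lambda$ becomes
\begin{equation}\label{clambda}
c_\lambda=\sum_{A\in\lambda}\Bigl(\frac\ell m\ct(A)-(p(A)-1)\Bigr).
\end{equation}

\subsection{The Fock space and its bigrading}\label{sec:fock}
The Fock space $\Fc=\Fc^{(\bs)}=\bigoplus_n\Fc(n)$ has an orthonormal basis
$|\lambda,\bs\rangle$ labelled by the $\ell$-partitions, and is graded by
$n=|\lambda|$. We identify
$$\Fc(n)=[\Oc(\Gamma_n)],\qquad
|\lambda,\bs\rangle=\chi^\lambda=[\Delta_{\chi^\lambda}].$$
An \emph{$r$-ribbon} of $\lambda$ is a removable border strip $R$ with $r$
nodes in one component $\lambda(p)$. We write $p(R)=p$, and $\hgt(R)$ for the
number of its rows minus one. Its contents are $r$ consecutive integers, the
smallest of which we call $k(R)$. For $q\in\ZZ/m$ and $r\geqslant1$ put
$$e_{q,r}|\lambda,\bs\rangle=
\sum_{k(R)\equiv q}(-1)^{\hgt(R)}|\lambda\setminus R,\bs\rangle,$$
where $R$ runs over the $r$-ribbons of $\lambda$. Set
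$$e_q=e_{q,1},\qquad b'_r=\sum_qe_{q,mr},$$
and let $f_q$, $b_r$ be the adjoint operators. The $e_q$, $f_q$ generate the
usual level $\ell$ action of $\slh_m$. They commute with the $b_r$, $b'_r$,
which form a Heisenberg algebra with $[b'_r,b_{r'}]=m\ell r\,\delta_{r,r'}$. See
\cite[sec.~4]{U}. For a partition $\mu$ we write $b_\mu=\prod_ab_{\mu_a}$ and
$b'_\mu=\prod_ab'_{\mu_a}$.

Recall that $|\lambda,\bs\rangle$ is the product over $p$ of the semi-infinite
wedges $u_{p,k_1}\wedge u_{p,k_2}\wedge\cdots$ with
$k_a=\lambda(p)_a+s_p-a+1$. In these terms $e_{q,r}$ is the derivation which
takes $u_{p,k+r}$ to $u_{p,k}$ if $k\equiv q$, and to $0$ otherwise. Composing
these maps we get
\begin{equation}\label{bracket}
[e_q,e_{q+1,r}]=
\begin{cases}
e_{q,r+1}&\text{if }m\nmid r+1,\\
e_{q,r+1}-e_{q+1,r+1}&\text{if }m\mid r+1.
\end{cases}
\end{equation}

\begin{df}
Let $\Fc_{0,0}$ be the joint kernel of all the $e_q$ and $b'_r$. For
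$i,j\geqslant0$ let $\Fc_{i,j}$ be the span of the vectors
$f_{q_1}\cdots f_{q_i}b_\mu v$ with $|\mu|=j$ and $v\in\Fc_{0,0}$. Put
$\Fc_{i,j}(n)=\Fc_{i,j}\cap\Fc(n)$.
\end{df}

\begin{lemma}\label{lem:fock}
(a) The space $\Fc_{0,0}$ is the joint kernel of all the $e_{q,r}$.

(b) The space $\Fc(n)$ is the orthogonal direct sum of the $\Fc_{i,j}(n)$ with
$i+mj\leqslant n$.
\end{lemma}

\begin{proof}
Let $v\in\Fc_{0,0}$ and assume that $e_{q,r}v=0$ for all $q$. By
\eqref{bracket}, the vectors $e_{q,r+1}v$ vanish if $m\nmid r+1$. Otherwise
they are all equal and their sum is $b'_{(r+1)/m}v=0$. So $(a)$ follows by
induction on $r$.

The orthogonal complement of $\Fc_{0,0}$ is the sum of the images of the $f_q$
and $b_r$. By induction on $n$, the $\Fc_{i,j}(n)$ therefore span $\Fc(n)$. The
space $\Fc_{i,j}$ is killed by any product of more than $i$ operators $e_q$,
and by $b'_\mu$ for $|\mu|>j$. Taking adjoints gives the orthogonality.
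\end{proof}

\begin{rk}\label{rk:grading}
The Casimir operator $\partial=\frac1{m\ell}\sum_rb_rb'_r$ acts on $\Fc_{i,j}$
by $j$. The space $\bigoplus_j\Fc_{i,j}$ is spanned by the vectors
$f_{q_1}\cdots f_{q_i}v$ with $v$ killed by all the $e_q$. So $\Fc_{i,j}(n)$ is
the space denoted $[\Oc(\Gamma_n)]_{i,j}$ in \cite[sec.~6]{SV}.
\end{rk}

\subsection{The Murnaghan--Nakayama rule}
An \emph{$(r,\gamma)$-cycle} is an element of $\Gamma_r$ whose underlying
permutation is an $r$-cycle and whose nonzero entries have product $\gamma$.
Every $w\in\Gamma_n$ is conjugate to a block diagonal product of such cycles,
and
\begin{equation}\label{det}
\det(1-tw)=\prod_{\text{cycles}}(1-t^r\gamma^{-1}).
\end{equation}
Let $w'\in\Gamma_{n-r}$ and let $w''$ be an $(r,\gamma)$-cycle. With our sign
twist, the Murnaghan--Nakayama rule for wreath products reads
\begin{equation}\label{MN}
\chi^\lambda(w'\times w'')=(-1)^{r-1}
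\sum_R(-1)^{\hgt(R)}\gamma^{p(R)-1}\chi^{\lambda\setminus R}(w'),
\end{equation}
the sum being over the $r$-ribbons of $\lambda$. See \cite[sec.~4]{St} or
\cite[chap.~I, app.~B]{M}.

\begin{lemma}\label{lem:MN}
Assume that $e^{rz}=\gamma$, and put $\eta=e^{zr\ell/m}$. Then $\eta^m=1$, and
for $v\in\Fc(n)$ we have
$$v(w'\times w'';z)=(-1)^{r-1}e^{z\ell\binom r2/m}\,
\Bigl(\sum_q\eta^qe_{q,r}v\Bigr)(w';z).$$
\end{lemma}

\begin{proof}
We have $\eta^m=\gamma^\ell=1$. By \eqref{clambda},
$$c_\lambda-c_{\lambda\setminus R}=
\frac\ell m\Bigl(r\,k(R)+\binom r2\Bigr)-r\,(p(R)-1).$$
Multiply \eqref{MN} by $e^{zc_\lambda}$. The last term above cancels the factor
$\gamma^{p(R)-1}$, and the first one produces $\eta^{k(R)}$.
\end{proof}

In particular, taking $z=0$ and an $r$-cycle $w''\in\Sen_r$, we get
\begin{equation}\label{z0}
\Bigl(\sum_qe_{q,r}v\Bigr)(w')=(-1)^{r-1}v(w'\times w'').
\end{equation}
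By Frobenius reciprocity it follows that, for $v\in\Fc(n)$,
\begin{equation}\label{indres}
\sum_qe_qv=\Res^{\Gamma_n}_{\Gamma_{n-1}}v,\quad
\sum_qf_qv=\Ind_{\Gamma_n}^{\Gamma_{n+1}}v,\quad
b_rv=\pm\Ind_{\Gamma_n\times\Sen_{mr}}^{\Gamma_{n+mr}}(v\otimes P_{mr}).
\end{equation}
Each of these three subgroups is the stabilizer of a point
$(0,\dots,0,1,\dots,1)$.

\section{The filtration by the support and Etingof's conjecture}

\subsection{The subspaces $F_{i,j}(\Gamma_n)$}
Write $n=l+mj+i$ with $l,j,i\geqslant0$. Let $X_{l,j}\subset\CC^n$ consist of
the points whose coordinates can be divided into $l$ zeros, $j$ packets of $m$
numbers with a common $\ell$-th power, and $i$ arbitrary numbers.

The support of a simple module is one of the sets $X_{l,j}$. Indeed, by
\cite[sec.~3.8]{BE} it has the form $\Gamma_n\cdot\hen^{W'}$, where
$W'=\Gamma_l\times\Sen_{\nu_1}\times\Sen_{\nu_2}\times\cdots$ is a parabolic
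subgroup such that $H(W',\hen/\hen^{W'})$ has a nonzero finite dimensional
module. For the parameter $1/m$ this forces $\nu_a\in\{1,m\}$, by
\cite[thm.~1.2]{BEG}.

Define a partial order by
$$(i',j')\leqslant(i,j)\iff i'\leqslant i\ \text{ and }\ i'+mj'\leqslant i+mj.$$
For $n=l'+mj'+i'$, this condition means that $X_{l',j'}\subset X_{l,j}$. It is
necessary, because a generic point of $X_{l',j'}$ has $i'+mj'$ nonzero
coordinates, $i'$ of which fit in no packet. It is sufficient, because it gives
$l'-l\geqslant\max(0,m(j-j'))$, so that any missing packets can be made of
spare zeros.

\begin{df}
Let $F_{i,j}(\Gamma_n)\subset[\Oc(\Gamma_n)]$ be spanned by the simple modules
supported in $X_{l,j}$. It is understood to be zero if $i<0$ or $i+mj>n$. Let
$\gr_{i,j}(\Gamma_n)$ be the subspace spanned by the simple modules whose
support equals $X_{l,j}$.
\end{df}

\noindent
For $i+mj\leqslant n$ we thus have
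$\gr_{i,j}(\Gamma_n)\simeq
F_{i,j}(\Gamma_n)/\sum_{(i',j')<(i,j)}F_{i',j'}(\Gamma_n)$.
The space $F_{0,0}(\Gamma_n)$ is the span of the finite dimensional modules.

\begin{prop}\label{prop:00}
We have $F_{0,0}(\Gamma_n)=\Fc_{0,0}(n)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:fd} and \eqref{det}, a vector $v$ lies in
$F_{0,0}(\Gamma_n)$ if and only if the left hand side of Lemma \ref{lem:MN}
vanishes for all $r$, $\gamma$, $w'$ and all $z$ with $e^{rz}=\gamma$. These $z$
are the numbers $2\pi\ii a/r\ell$ with $a\in\ZZ$, so $\eta=e^{2\pi\ii a/m}$
runs over all the $m$-th roots of unity. For a fixed $z$ the map
$v'\mapsto v'(\,\cdot\,;z)$ is injective. Hence the condition says that
$\sum_q\eta^qe_{q,r}v=0$ for all $r$ and $\eta$, that is, $e_{q,r}v=0$ for all
$q$ and $r$. Now apply Lemma \ref{lem:fock}$(a)$.
\end{proof}

\subsection{Comparison of the filtration with the bigrading}

\begin{lemma}\label{lem:ops}
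(a) We have $b_rF_{i,j}(\Gamma_n)\subset F_{i,j+r}(\Gamma_{n+mr})$.

(b) We have $f_qF_{i,j}(\Gamma_n)\subset F_{i+1,j}(\Gamma_{n+1})$ and
$e_qF_{i,j}(\Gamma_n)\subset F_{i-1,j}(\Gamma_{n-1})$.

(c) We have $b'_\mu F_{i,j}(\Gamma_n)=0$ if $m|\mu|>i+mj$.
\end{lemma}

\begin{proof}
Let $M$ be a module supported in $X_{l,j}$. Part $(a)$ follows from
\eqref{indres} and Lemmas \ref{lem:supp}$(b)$, \ref{lem:koszul}.

Next we prove $(b)$ for the sums $\sum_qf_q$ and $\sum_qe_q$, again from
\eqref{indres} and Lemma \ref{lem:supp}$(b)$. The module induced from $M$ is
supported in $\Gamma_{n+1}\cdot(X_{l,j}\times\CC)$, as required. The restricted
module $N\in\Oc(\Gamma_{n-1})$ satisfies $\Supp(N)\times\CC\subset X_{l,j}$. A
generic last coordinate is not zero and, since $m\geqslant2$, lies in no
packet. So $N=0$ if $i=0$, and otherwise $N$ is supported in the subset
$X_{l,j}$ of $\CC^{n-1}$.

To separate the residues, put $\gamma=e^{2\pi\ii/\ell}$ and
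$\zeta=e^{2\pi\ii/m}$. The operator
$\gamma_1\cdots\gamma_n\exp(2\pi\ii\,\eu/\ell)$ commutes with $H(\Gamma_n)$, so
it is an automorphism of the identity functor of $\Oc(\Gamma_n)$. By
\eqref{clambda} it acts on $\Delta_{\chi^\lambda}$, hence on its constituents,
by the scalar $\zeta^{\sum_A\ct(A)}$. Thus the classes of the simple modules
are eigenvectors of the linear map
$$\theta:\ |\lambda,\bs\rangle\mapsto
\zeta^{\sum_{A\in\lambda}\ct(A)}|\lambda,\bs\rangle,$$
and $\theta$ preserves each $F_{i,j}(\Gamma_n)$. We have
$\theta f_q\theta^{-1}=\zeta^qf_q$. So $f_q$ is a linear combination of the
conjugates of $\sum_{q'}f_{q'}$ by the powers of $\theta$. The same holds for
$e_q$, and $(b)$ follows.

For $(c)$ we may assume that $m|\mu|\leqslant n$. By \eqref{z0}, the values of
$b'_\mu[M]$ are, up to sign, values of $[M]$ on
$\Gamma_{n-m|\mu|}\times\Sen_{m|\mu|}$. This group fixes a point with $m|\mu|$
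nonzero coordinates, which is not in $X_{l,j}$. So these values vanish by Lemma
\ref{lem:supp}$(a)$.
\end{proof}

\begin{thm}\label{thm:main}
For $i,j\geqslant0$ with $i+mj\leqslant n$ we have
$$F_{i,j}(\Gamma_n)=\bigoplus_{(i',j')\leqslant(i,j)}\Fc_{i',j'}(n).$$
In particular $\gr_{i,j}(\Gamma_n)\simeq\Fc_{i,j}(n)$, and $\Oc(\Gamma_n)$ has
exactly $\dim\Fc_{i,j}(n)$ simple modules with support $X_{l,j}$.
\end{thm}

\begin{proof}
Proposition \ref{prop:00} and Lemma \ref{lem:ops}$(a)$, $(b)$ give
$\Fc_{i',j'}(n)\subset F_{i',j'}(\Gamma_n)$. So the right hand side is
contained in the left hand side.

Conversely, let $v\in F_{i,j}(\Gamma_n)$ and $|\mu|=j'$. By Lemma
\ref{lem:ops}$(b)$, $(c)$, the vector $b'_\mu e_{q_1}\cdots e_{q_{i'}}v$ is zero
if $i'>i$ or if $mj'>i-i'+mj$. Hence $v$ is orthogonal to $\Fc_{i',j'}$ unless
$(i',j')\leqslant(i,j)$. We conclude by Lemma \ref{lem:fock}$(b)$.
\end{proof}

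\subsection{Etingof's conjecture}
Consider the extended affine Lie algebra
$$\glt_\ell=\mathfrak{gl}_\ell[\varpi,\varpi^{-1}]\oplus\CC\mathbf 1\oplus\CC D.$$
Let $\omega_0,\dots,\omega_{\ell-1}$ be its fundamental weights, $\delta$ its
basic imaginary root, and $\alpha_{p,p'}$ the weight of the matrix unit
$E_{p,p'}$. The invariant pairing is normalized so that the real roots have
square length $2$, $\langle\omega_0,\delta\rangle=1$ and
$\langle\omega_0,\omega_0\rangle=0$. Let $V$ be the basic representation of
$\glt_\ell$, of highest weight $\omega_0$.

Put $\Lambda=\sum_ph_p\omega_p$. Let $\hat\aen$ be the span of $\mathbf 1$ and of
the $E_{p,p'}\varpi^r$ with $\langle\Lambda,\alpha_{p,p'}\rangle-hr\in\ZZ$, and
let $\tilde\aen=\hat\aen\oplus\CC D$. Let $V_\mu^{\tilde\aen}$ be the
irreducible $\tilde\aen$-module with a dominant integral highest weight $\mu$.
The number $\langle\mu,\mu\rangle$ does not depend on the choice of simple
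roots for $\tilde\aen$, since all choices for which $m\delta$ is positive are
conjugate under the Weyl group. Finally, let $V_\mu^{\tilde\aen}[\nu,j]$ be the
space of vectors of weight $\nu$ on which
$$\partial_m=\frac1{m\ell}\sum_{r\geqslant1}
(\mathrm{Id}\,\varpi^{-mr})(\mathrm{Id}\,\varpi^{mr})$$
acts by $j$. The following is the conjecture of \cite[sec.~6]{E} for the
parameters \eqref{param}, in the form given in \cite{SV}.

\begin{thm}\label{thm:etingof}
For all $n,i,j\geqslant0$ there is a linear isomorphism
$$\gr_{i,j}(\Gamma_n)\simeq\bigoplus_{\langle\mu,\mu\rangle=-2i}
V_\mu^{\tilde\aen}[\omega_0-n\delta,j]\otimes
\Hom_{\tilde\aen}(V_\mu^{\tilde\aen},V).$$
\end{thm}

\subsection{Reminder on wedges and level-rank duality}
We use the realization of $V$ by semi-infinite wedges \cite[lect.~9]{KR}, with
the indices shifted so that the highest weight vector is
$|\emptyset,\bs\rangle$. Thus
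$$V=\bigoplus_{\bs'}\Fc^{(\bs')},\qquad \bs'\in\ZZ^\ell,\quad
\textstyle\sum_ps'_p=\sum_ps_p,$$
and $E_{p,p'}\varpi^r$ acts as the normally ordered derivation given by
$u_{p',k+s_{p'}}\mapsto u_{p,k+s_p-r}$ for $k\in\ZZ$. The weight of
$|\lambda,\bs'\rangle$ is
$$\nu=\omega_0+\beta-\bigl(\tfrac12\langle\beta,\beta\rangle+|\lambda|\bigr)\delta,$$
where $\beta=\bs'-\bs$ is viewed in the root lattice of $\mathfrak{sl}_\ell$. In
particular
\begin{equation}\label{weights}
\langle\nu,\nu\rangle=-2|\lambda|,\qquad V[\omega_0-n\delta]=\Fc^{(\bs)}(n).
\end{equation}

By \eqref{param} we have
$\langle\Lambda,\alpha_{p,p'}\rangle-hr=(s_{p'}-s_p+r)/m$. So $\hat\aen$ is
spanned by $\mathbf 1$ and the operators $u_{p',k}\mapsto u_{p,k-mr}$ with
$r\in\ZZ$. This is the standard level $m$ action of $\glh_\ell$ on the wedge
space. Note that $\mathrm{Id}\,\varpi^{mr}=b'_r$ and
$\mathrm{Id}\,\varpi^{-mr}=b_r$, so $\partial_m=\partial$.

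The algebra $\slh_m$ acts on each $\Fc^{(\bs')}$ as in Section \ref{sec:fock}.
Frenkel's level-rank duality \cite{F}, see also \cite[sec.~4.2, 4.3]{U},
asserts that this action commutes with $\hat\aen$, and that
\begin{equation}\label{levelrank}
V=\bigoplus_{\bs'}Y_{\bs'}\otimes Z_{\bs'},\qquad
s'_1\geqslant\dots\geqslant s'_\ell\geqslant s'_1-m.
\end{equation}
Here $Y_{\bs'}$ and $Z_{\bs'}$ are irreducible integrable highest weight modules
over $\slh_m$ and $\hat\aen$ respectively, and the tensor product of their
highest weight vectors is $|\emptyset,\bs'\rangle$.

\subsection{Proof of Theorem \ref{thm:etingof}}
Let $Y^i_{\bs'}\subset Y_{\bs'}$ be spanned by the images of the highest weight
vector under the products $f_{q_1}\cdots f_{q_i}$. For
$0\neq y\in Y^i_{\bs'}$, the highest weight vector of the $\hat\aen$-module
$y\otimes Z_{\bs'}$ lies in $\Fc^{(\bs')}(i)$, which is a weight space of $V$. So
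$y\otimes Z_{\bs'}$ is an irreducible $\tilde\aen$-module, and its highest
weight $\mu$ satisfies $\langle\mu,\mu\rangle=-2i$ by \eqref{weights}. Hence
\eqref{levelrank} gives
$$\bigoplus_{\langle\mu,\mu\rangle=-2i}
V_\mu^{\tilde\aen}\otimes\Hom_{\tilde\aen}(V_\mu^{\tilde\aen},V)
=\bigoplus_{\bs'}Y^i_{\bs'}\otimes Z_{\bs'}.$$
The right hand side is spanned by the vectors $f_{q_1}\cdots f_{q_i}v$ with
$v\in V$ killed by all the $e_q$. Take the subspace of weight
$\omega_0-n\delta$ on which $\partial_m=\partial$ acts by $j$. By
\eqref{weights} and Remark \ref{rk:grading} it is $\Fc_{i,j}(n)$. By Theorem
\ref{thm:main} this space is isomorphic to $\gr_{i,j}(\Gamma_n)$ if
$i+mj\leqslant n$, and both are zero otherwise. \qed

\end{document}
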